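# Five-Brane Instanton Corrections to Higher-Derivative F-terms in Heterotic–Type I Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-instanton correction to all the couplings $\mathcal F_gW^{2g}$ in $N=2$ heterotic and type I vacua whose type IIA dual is fibred by K3 surfaces with at worst ADE singularities. In type I language, this is the contribution of one Euclidean D5-brane and any number of Euclidean D1-branes. We prove that it equals the one-instanton prepotential times an explicit infinite product, whose exponents are the BPS multiplicities of the heterotic one-loop amplitude. Geometrically, this extends the Katz–Klemm–Vafa formula from fibre classes to section classes.

## 1. INTRODUCTION

The couplings $\mathcal F_gW^{2g}$ provide an infinite family of tests of string duality in four dimensions. Antoniadis, Partouche and Taylor [1] compared them in heterotic and type I compactifications on $K3\times T^2$. They showed that the heterotic one-loop amplitude reproduces type I perturbation theory at large $\mathrm{Im}\,T$. This comparison leaves out all powers of $q_T=e^{2\pi iT}$ and $q_S=e^{2\pi iS}$. On the type I side, these come from D1-instantons on $T^2$ and D5-instantons on $K3\times T^2$, respectively.

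The dependence on $q_T$ at order $q_S^0$ is now understood. The heterotic integral [2] was evaluated by Mariño and Moore [3], and expansions of this kind have been interpreted as sums over D1-instantons [4]. On the type IIA side, the result counts curves in the fibres of a K3 fibration. It is governed by the Katz–Klemm–Vafa formula [5], which is now a theorem [6,7].

Less is known about the dependence on $q_S$. Mirror symmetry gives the prepotential, and closed expressions exist for its one-instanton term in the STU model [8,9]. The holomorphic anomaly equations give the first few genera [9,10]. For elliptic fibrations, a Jacobi form ansatz gives all genera for one monomial $q_S^kq_T^a$ at a time, once a growing number of constants has been fixed [11]. To our knowledge, no formula valid for all $g$ and all orders in $q_T$ was available in these vacua beyond order $q_S^0$.

Here we prove such a formula at order $q_S$, Eqs. (5) and (6) below. The proof is carried out on the type IIA side, and string duality enters only in the interpretation. It needs neither an elliptic fibration nor a modular ansatz. It does not determine the sectors with two or more five-brane instantons.

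Several ideas come from earlier work. Wall-crossing with sheaves on K3 fibres was applied to fibre classes by Toda and by Gholampour, Sheshmani and Toda [12]. The invariants of these sheaves were evaluated in Ref. [13]. Our use of the Hall algebra follows Bridgeland [14]. The form of the answer was suggested by the wall-crossing of Nesterov and Oberdieck for a product of K3 with a curve [15], where the same theta functions occur in an additive correction. The new steps are a bound on the D0 charge in the one-instanton sector, and its combination with the symmetry $\lambda\to-\lambda$ of the genus expansion.

Section 2 states the result, and Section 3 collects the facts we need about D-brane counting. Section 4 derives a wall-crossing identity, and Section 5 proves the bound. Section 6 completes the proof. Section 7 gives the type I form of the amplitude, and Section 8 contains two examples.

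## 2. F-TERMS AND K3 FIBRATIONS

Let $X$ be a smooth, projective, simply connected Calabi–Yau threefold with a map $X\to\mathbf P^1$. We assume that every fibre is a K3 surface with at worst ADE singularities. We write $Y$ for a fibre or its class, fix an ample divisor $H$, and set $h=H^2Y$.

The lattice $\Lambda=\mathrm{Pic}(X)/\mathbf ZY$ carries the intersection form of the fibre. Curve classes $\beta$ with $Y\cdot\beta=0$ lie in the dual lattice $\Lambda^*$. For $\beta\in\Lambda^*$, we write $\beta>0$ if $H\cdot\beta>0$.

In the holomorphic limit, and without classical and constant terms, the couplings are generated by [16]

$$
\mathcal F=\sum_{g\ge0}\lambda^{2g-2}\mathcal F_g=\sum_{\gamma,g}\sum_{m\ge1}\frac{n^g_\gamma}{m}\Big(2\sin\frac{m\lambda}2\Big)^{2g-2}Q^{m\gamma}. \tag{1}
$$

The $n^g_\gamma$ are the Gopakumar–Vafa invariants. For each $\gamma$, only finitely many are non-zero [17]. We treat (1) as a formal series in $Q$ and use the variables

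$$
y=e^{i\lambda},\qquad x=4\sin^2\frac\lambda2=2-y-y^{-1}. \tag{2}
$$

The complexified volume of the base is $S$, so the instanton number is $k=Y\cdot\gamma$. We split $\mathcal F=\sum_k\mathcal F^{(k)}$ accordingly. Classes with $k=1$ are primitive, and therefore

$$
x\,\mathcal F^{(1)}=\sum_{Y\cdot\gamma=1}\sum_g n^g_\gamma\,x^gQ^\gamma,\qquad
P\equiv\sum_{Y\cdot\gamma=1}n^0_\gamma\,Q^\gamma . \tag{3}
$$

Here $P$ is the one-instanton prepotential.

Our input is the one-loop amplitude, which has the form

$$
\mathcal F^{(0)}=\sum_{\beta>0}\sum_{m\ge1}\frac{Q^{m\beta}}m\bigg[\frac{c_\beta(\beta^2/2)}{2-y^m-y^{-m}}-\sum_{r,s\ge1}(r+s)\,c_\beta\big(\tfrac{\beta^2}2-rs\big)\,y^{m(r-s)}\bigg]. \tag{4}
$$

The numbers $c_\beta(n)$ depend on $\beta$ only modulo $\Lambda$, and vanish for $n<-1$. On the heterotic side, they are the Fourier coefficients of the supersymmetric index [3]. On the type IIA side, they are the coefficients of the Noether–Lefschetz form divided by $\eta^{24}$. For nodal fibres, which is the generic case, Eq. (4) is a theorem [6,7]; see also Ref. [13]. For other ADE fibres we take it as a hypothesis, as is required for $X$ to match the heterotic one-loop amplitude.

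Our main result is that, under these assumptions,

$$
\boxed{\;\mathcal F^{(1)}=\frac{P\,\mathcal B}{4\sin^2(\lambda/2)}\;} \tag{5}
$$

where

$$
\boxed{\;\mathcal B=\prod_{\beta>0}\ \prod_{r,s\ge1}\left[\frac{(1-Q^\beta y^{s})^{s}\,(1-Q^\beta y^{-s})^{s}}{(1-Q^\beta y^{r-s})^{r+s}}\right]^{c_\beta(\beta^2/2-rs)}.\;} \tag{6}
$$

Thus the prepotential and the one-loop index determine the one-instanton term of every $\mathcal F_g$.

Only factors with $1\le rs\le\beta^2/2+1$ are non-trivial. By the Hodge index theorem, there are finitely many of these with $H\cdot\beta$ below any given bound. Each coefficient in the $Q$-expansion of $\mathcal B$ is therefore a Laurent polynomial in $y$. Exchanging $r$ and $s$ shows that

$$
\mathcal B(y)=\mathcal B(1/y),\qquad \mathcal B(1)=1. \tag{7}
$$

## 3. D-BRANE COUNTING

Let $I_{n,\gamma}$ be the Donaldson–Thomas invariant of ideal sheaves $I_C$ of subschemes with $[C]=\gamma$ and $\chi(\mathcal O_C)=n$. It counts bound states of one D6-brane with D2- and D0-branes. The correspondence conjectured in Ref. [18] holds for all projective Calabi–Yau threefolds, by theorems of Pardon [19] and Bridgeland [14]. It states that

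$$
\sum_{n,\gamma}I_{n,\gamma}(-y)^nQ^\gamma=Z_{\rm pt}(y)\,e^{\mathcal F},
$$

where $Z_{\rm pt}\in1+y\mathbf Z[[y]]$ and rational functions are expanded around $y=0$. The parts with $k=0$ and $k=1$ are

$$
Z_0=Z_{\rm pt}\,e^{\mathcal F^{(0)}},\qquad Z_1=Z_0\,\mathcal F^{(1)} . \tag{8}
$$

We also need D4–D2–D0 states on the fibres. We call a sheaf $V$ *vertical* if it is supported on finitely many fibres. Its charge $v=(r,\beta,s)\in\mathbf Z\oplus\Lambda^*\oplus\mathbf Z$ is defined by

$$
\mathrm{ch}\,V=(0,\,rY,\,-\beta,\,s-r).
$$

Since $c_2\cdot Y=24$, we have $\chi(V)=r+s$. We write $d=H\cdot\beta$, so the slope is $\mu=-d/r$. The Euler pairing of any two vertical charges vanishes.

A $\mu$-stable vertical sheaf with $r>0$ satisfies

$$
2rs\le d^2/h+2 . \tag{9}
$$

On a smooth fibre this is Mukai's inequality. To include singular fibres, note first that $V$ is simple, so it is a torsion-free sheaf on a single reduced fibre $Y$. Passing to the double dual preserves $r$, $d$ and stability, and does not decrease $s$. We may therefore take $V$ reflexive.

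Let $p:\tilde Y\to Y$ be the minimal resolution, and let $\tilde V=p^*V/\text{torsion}$. Locally over $Y$, the sheaf $\tilde V$ is a quotient of a free sheaf. As the singularities are rational, $R^1p_*\tilde V=0$. The torsion-free sheaf $p_*\tilde V$ contains $V$ and agrees with it away from finitely many points, so it equals $V$. Hence $\tilde V$ is simple and has the same Hilbert polynomial as $V$ with respect to $p^*H$. Riemann–Roch and Serre duality on the K3 surface $\tilde Y$ give $c_1(\tilde V)^2-2rs\ge-2$. The Hodge index theorem gives $c_1(\tilde V)^2\le d^2/h$, which proves (9).

Fix a positive integer $D$ and set $M=D^2+2$. Every $\mu$-semistable vertical sheaf with $r>0$ then satisfies

$$
2hr(s-r)\le d^2, \tag{10}
$$

$$
1\le d\le D\ \text{ and }\ r>Md\quad\Longrightarrow\quad s\le0 . \tag{11}
$$

It suffices to check both statements on the $\mu$-stable factors, which all have the same slope. Eq. (10) reads $s-r\le r\mu^2/2h$, and follows from (9) because $r\ge1$. Under the hypotheses of (11), Eq. (9) gives $2rs\le M<r$, so the integer $s$ is not positive.

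Finally, we recall the theorem of Joyce and Song [20]. A bounded constructible family $\mathcal A$ of sheaves on $X$ defines an element $1_{\mathcal A}$ of the motivic Hall algebra. The product $1_{\mathcal A}*1_{\mathcal A'}$ parametrizes exact sequences with subsheaf in $\mathcal A$ and quotient in $\mathcal A'$. Take the element defined by the Gieseker semistable sheaves with a fixed reduced Hilbert polynomial, and let $\epsilon_\alpha$ be the component of charge $\alpha$ of its logarithm. The $\epsilon_\alpha$ lie in a Lie subalgebra on which there is a Lie homomorphism $\Psi$, with

$$
\Psi(\epsilon_\alpha)=-J(\alpha)\,e_\alpha,\qquad
[e_\alpha,e_{\alpha'}]=(-1)^{\chi(\alpha,\alpha')}\chi(\alpha,\alpha')\,e_{\alpha+\alpha'} . \tag{12}
$$

Here $J(\alpha)$ is the generalized Donaldson–Thomas invariant. It vanishes if there are no semistable sheaves of charge $\alpha$, and it is unchanged by tensoring with $\mathcal O(H)$. For ideal sheaves twisted by a line bundle, it equals $I_{n,\gamma}$.

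## 4. A WALL-CROSSING IDENTITY

From now on $k=0$ or $1$. We consider rank one sheaves with

$$
\mathrm{ch}\,E=e^{\ell Y}(1,0,-\gamma,-n),\qquad \ell\in\mathbf Z,\quad Y\cdot\gamma=k .
$$

Adding a vertical charge $v$ changes $(\ell,\gamma,n)$ to $(\ell+r,\gamma+\beta,n+\delta_k(v))$. Using $Y^2=0$ and Riemann–Roch, one finds

$$
\delta_k(v)=(1-k)r-s,\qquad \chi(E,v)=(1-k)r+s . \tag{13}
$$

We introduce four families of sheaves:

- $\mathcal V$ consists of zero and the pure two-dimensional vertical sheaves whose Harder–Narasimhan slopes are all at most $-1/M$.
- $\mathcal C_k$ consists of the sheaves $E$ as above whose torsion subsheaf lies in $\mathcal V$.
- $\mathcal I_k\subset\mathcal C_k$ consists of the torsion-free sheaves, which have the form $I_C(\ell Y)$.
- $\mathcal N_k\subset\mathcal C_k$ consists of the sheaves with no non-zero map to a member of $\mathcal V$.

The family $\mathcal V$ is closed under subsheaves and extensions. Its non-zero members have $d\ge1$ and $r\le Md$. In particular, $H\cdot\gamma\ge0$ on $\mathcal C_k$.

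We claim that

$$
1_{\mathcal V}*1_{\mathcal I_k}=1_{\mathcal C_k}=1_{\mathcal N_k}*1_{\mathcal V}. \tag{14}
$$

As in Ref. [14], each equality amounts to the existence and uniqueness of the corresponding filtration. For the first, this is the torsion filtration.

For the second, consider an extension with subsheaf $E'\in\mathcal N_k$ and quotient $V\in\mathcal V$. Its torsion is an extension of a subsheaf of $V$ by the torsion of $E'$, so the extension lies in $\mathcal C_k$.

Conversely, suppose that $E\in\mathcal C_k$ has a non-zero map to a member of $\mathcal V$. The image lies in $\mathcal V$, and the kernel lies in $\mathcal C_k$ with smaller $H\cdot\gamma$. After finitely many such steps we reach $E'\in\mathcal N_k$ with $E/E'\in\mathcal V$. If $E''$ is another subsheaf with these properties, the map $E'\to E/E''$ vanishes. Thus $E'\subset E''$, and by symmetry they are equal.

Each charge component of (14) is a finite sum of terms of finite type. Indeed, fixing $H\cdot\gamma$ bounds $d$ and $r$ for all the vertical constituents. Eq. (10) then bounds their $s$ from above, and $\chi(\mathcal O_C)$ is bounded from below for curves of bounded degree. Fixing $n$ and $\ell$ therefore leaves finitely many Hilbert polynomials. For each of them, the members of $\mathcal V$ form a bounded family [21, Theorem 3.3.7]. Chevalley's theorem then shows that $\mathcal C_k$ and $\mathcal N_k$ are constructible in each charge. The same bounds show that $1_{\mathcal V}$ is invertible.

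By the Harder–Narasimhan filtration, $1_{\mathcal V}$ is an ordered product of exponentials of the $\epsilon_v$ with $1\le r\le Md$. Hence

$$
1_{\mathcal N_k}=1_{\mathcal V}*1_{\mathcal I_k}*1_{\mathcal V}^{-1}
$$

is a sum of iterated commutators of the $\epsilon_v$ with $1_{\mathcal I_k}$, and we may apply $-\Psi$ to it.

The resulting coefficients do not depend on $\ell$. We collect those with $\ell=0$ in a series $\tilde Z_k$, with weights $(-y)^nQ^\gamma$. By (12), a commutator with $\epsilon_v$ produces the factor $(-1)^{\chi(E,v)}\chi(E,v)J(v)$. The two quantities in (13) have the same parity, so the sign cancels against that of $(-y)^{\delta_k}$. We obtain

$$
\tilde Z_k=Z_k\,e^{W_k},\qquad
W_k=\sum_{v:\ 1\le r\le Md}\big[(1-k)r+s\big]\,J(v)\,Q^\beta y^{(1-k)r-s}. \tag{15}
$$

We work in the ring of series in which terms with $H\cdot\gamma>D$ are discarded, and only finitely many terms have $y$-exponent below any given bound. Let $R$ be the subring with no negative powers of $y$.

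## 5. A BOUND ON THE D0 CHARGE

We do not need to compute $\tilde Z_k$. It is enough to show that

$$
E\in\mathcal N_k\ \text{ and }\ H\cdot\gamma\le D\quad\Longrightarrow\quad n\ge k . \tag{16}
$$

The components of $1_{\mathcal N_k}$ with $n<k$ then vanish in these degrees, so that

$$
\tilde Z_0\in R,\qquad \tilde Z_1\in yR . \tag{17}
$$

To prove (16), let $E_t$ be the torsion of $E$ and write $E/E_t=I_C(\ell'Y)$. For $k=1$, exactly one component $\sigma$ of $C$ dominates the base. It has degree one, so it is a section and $\chi(\mathcal O_\sigma)=1$. For $k=0$, let $\sigma$ be empty. In both cases the sheaf $I=I_\sigma(\ell'Y)$ has $n=k$, and there is a map $u:E\to I$ with kernel $E_t$ and vertical cokernel.

Choose an effective divisor $\Delta$ on the base whose equation $f$ annihilates the kernel and cokernel of $u$. Multiplication by $f$ maps $I(-\Delta)$ into $E/E_t$, and it maps $(E/E_t)(-\Delta)$ into $E$. Composing, we get an injection $w:I(-2\Delta)\to E$ with $uw=f^2$. Its cokernel $K$ is vertical and fits into an exact sequence

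$$
0\to E_t\to K\to G,\qquad G=I/I(-2\Delta).
$$

By (13),

$$
n=k+\delta_k(K),\qquad d(K)=H\cdot\gamma-H\cdot\sigma\le D .
$$

We must show that $\delta_k(K)\ge0$.

The sheaf $G$ is filtered by restrictions $I|_Y$ to fibres. Each of these is $\mathcal O_Y$ for $k=0$, or the ideal sheaf of a point of $Y$ for $k=1$. It has charge $(1,0,1-k)$, and hence $\delta_k=0$. In particular, $G$ is $\mu$-semistable of slope zero.

It follows that $K$ is pure and that its Harder–Narasimhan slopes are at most zero. They are also greater than $-1/M$, because $K$ is a quotient of $E\in\mathcal N_k$. We treat the factors of negative and zero slope separately.

A factor of negative slope has $1\le d\le D$ and $r>Md$. By (11) it has $s\le0$, and so $\delta_k\ge0$.

The factor of slope zero, if present, is a subsheaf $K_0\subset K$. The kernel of $K_0\to G$ lies in $\mathcal V$. If it were non-zero, the image would have $d<0$, contradicting the semistability of $G$. Thus $K_0\subset G$, and $K_0$ is filtered by subsheaves of the $I|_Y$. These have $d\ge0$ and their degrees add up to zero, so each has $d=0$. A non-zero one therefore has finite colength in $I|_Y$, and its $\delta_k$ equals that colength. Hence $\delta_k(K_0)\ge0$, which proves (16).

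## 6. ONE-INSTANTON CORRECTIONS

Only charges with $s>0$ contribute negative powers of $y$ to $W_k$. For these, Eq. (11) makes the restriction $r\le Md$ automatic once $1\le d\le D$. Denoting the part with negative powers of $y$ by $[\ ]_-$, we have

$$
[W_0]_-=\sum_{\beta>0}\sum_{s>r\ge1}(r+s)J(v)Q^\beta y^{r-s},\qquad
[W_1]_-=\sum_{\beta>0}\sum_{r,s\ge1}sJ(v)Q^\beta y^{-s}. \tag{18}
$$

We first show that, for $r\ge1$,

$$
J(v)=\hat J(v)\equiv\sum_{m|v}\frac1{m^2}\,c_{\beta/m}\Big(\frac{\beta^2/2-rs}{m^2}\Big). \tag{19}
$$

For nodal fibres, this formula and its proof by recursion are due to Ref. [13]. We include a short argument adapted to our setting.

Eqs. (8), (15) and (17) with $k=0$ imply $\mathcal F^{(0)}+W_0\in R$. We compare negative powers of $y$ using (4) and (18). Since $D$ is arbitrary, we find

$$
\sum_{r\ge1}(2r+\nu)\,(J-\hat J)(r,\beta,r+\nu)=0\qquad\text{for all }\beta>0,\ \nu>0 . \tag{20}
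$$

Both $J$ and $\hat J$ vanish unless $d^2\ge2hr\nu$, where $\nu=s-r$. For $J$ this is (10). For $\hat J$, a non-zero term requires $\beta^2-2rs\ge-2m^2\ge-2r^2$, and we have $\beta^2\le d^2/h$.

Both are also invariant under tensoring by $\mathcal O(-H)$, which acts as

$$
(r,\beta,s)\to(r,\ \beta+rH,\ s+d+rh/2).
$$

This map preserves $\beta^2/2-rs$, $d^2-2hr\nu$ and divisibility.

Suppose that $J\ne\hat J$, and choose a charge of minimal rank $r$ for which they differ. After repeated tensoring, we may assume that $d>0$, $\nu>0$ and $d^2-2hr\nu<2h\nu$. In Eq. (20), the terms of larger rank then vanish by the inequality above, and those of smaller rank vanish by minimality. The remaining term must vanish too. This contradiction proves (19).

We can now derive the main formula. Expanding the logarithm of (6) and using (19) gives

$$
\ln\mathcal B=\sum_{\beta>0}\sum_{r,s\ge1}J(v)\,Q^\beta\big[(r+s)y^{r-s}-sy^{s}-sy^{-s}\big].
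$$

Comparison with (18) shows that $W_1-W_0+\ln\mathcal B\in R$. The series $\tilde Z_0$ is invertible in $R$, because its $Q$-independent term is $Z_{\rm pt}$. Eqs. (8), (15) and (17) therefore give

$$
\frac{x\,\mathcal F^{(1)}}{\mathcal B}=-\frac{(1-y)^2}{y}\,\frac{\tilde Z_1}{\tilde Z_0}\,e^{-(W_1-W_0+\ln\mathcal B)}\ \in\ R . \tag{21}
$$

By (3) and (7), each $Q$-coefficient of the left-hand side is a Laurent polynomial invariant under $y\to1/y$. Eq. (21) says that it has no negative powers, so it is a constant. We evaluate it at $y=1$, where $\mathcal B=1$ and $x\mathcal F^{(1)}=P$. Since $D$ was arbitrary, this proves Eq. (5).

To extract individual genera, it is convenient to write

$$
\ln\mathcal B=\sum_{\beta>0}\sum_{m,n\ge1}\frac{Q^{m\beta}}m\,c_\beta\big(\tfrac{\beta^2}2-n\big)\,\mathcal K_n(y^m),\qquad
\mathcal K_n=\sum_{rs=n}\big[(r+s)y^{r-s}-s(y^s+y^{-s})\big]. \tag{22}
$$

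The first polynomials are

$$
\mathcal K_1=x,\qquad \mathcal K_2=6x-2x^2,\qquad \mathcal K_3=12x-14x^2+3x^3 .
$$

In general $\mathcal K_n=n\sigma_1(n)x+O(x^2)$, where $\sigma_1(n)$ is the sum of the divisors of $n$. At genus one, for instance,

$$
\sum_{Y\cdot\gamma=1}n^1_\gamma Q^\gamma=P\sum_{\beta>0}\sum_{n\ge1}n\sigma_1(n)\,c_\beta\big(\tfrac{\beta^2}2-n\big)\frac{Q^\beta}{(1-Q^\beta)^2}. \tag{23}
$$

## 7. THE TYPE I EXPANSION

For a six-dimensional vacuum reduced on $T^2$, the lattice is $\Lambda=\Gamma^{1,1}\oplus L(-1)$, where $L$ is the lattice of Wilson lines $A$. We write

$$
\beta=(a,b,\rho),\qquad \beta^2/2=ab-\rho^2/2,\qquad Q^\beta=q_T^a\,q^b\,e^{2\pi i\rho\cdot A},\qquad q=e^{2\pi iU}.
$$

Under the duality map of Ref. [1], $T$ becomes the type I field $S'$, and $a$ is the D1-instanton number. The one-loop multiplicities are collected in

$$
\varphi(U,A)=\sum_{b,\rho}c_\rho(b-\rho^2/2)\,q^b e^{2\pi i\rho\cdot A}.
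$$

Let $\theta_1=\theta_1(\lambda/2\pi\,|\,U)$. We use the expansions

$$
\frac{\eta^6}{\theta_1^2}=\frac1x-\sum_{r,s\ge1}(r+s)y^{r-s}q^{rs},\qquad
-\partial_\lambda^2\ln\theta_1=\frac1x-\sum_{r,s\ge1}s(y^s+y^{-s})q^{rs}.
$$

The first can be found in Ref. [22], and the second follows from the product formula for $\theta_1$. They give

$$
\mathcal K(U,\lambda)\equiv\sum_{n\ge1}\mathcal K_nq^n=-\partial_\lambda^2\ln\theta_1-\frac{\eta^6}{\theta_1^2}.
$$

Only classes with $\beta^2\ge0$ occur in (6), so $a,b\ge0$. For $a=0$ we must have $\rho=0$ and $r=s=1$. The exponent is then $c_0(-1)=J(1,0,1)=-2$, since the sheaves $\mathcal O_Y$ are parametrized by $\mathbf P^1$. These factors combine with $1/x$ into $\eta^6/\theta_1^2$.

The factors with $a\ge1$ can be summed as in the elliptic genus of a symmetric product [23]. The result is

$$
\mathcal F^{(1)}=P\,\frac{\eta^6}{\theta_1^2}\,\exp\bigg[\sum_{a,m\ge1}\frac{q_T^{am}}{am}\sum_{j=0}^{a-1}(\varphi\mathcal K)\Big(\frac{mU+j}a,\,mA,\,m\lambda\Big)\bigg]. \tag{24}
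$$

The exponent is a sum over coverings of $T^2$, as expected for D1-instantons. The corresponding sum in $\mathcal F^{(0)}$ has the space-time factor $\eta^6/\theta_1^2$. In $Z_1=Z_0\mathcal F^{(1)}$ the two sums combine, and this factor is replaced by $-\partial_\lambda^2\ln\theta_1$.

In the limit $\mathrm{Im}\,T\to\infty$ of Ref. [1], the exponential tends to one. The genus dependence of a single D5-instanton is then $\eta^6/\theta_1^2$, for any gauge group and Wilson lines. This limit agrees with the known behaviour of elliptic fibrations in the lowest base degree [11].

## 8. EXAMPLES

### 8.1 The STU Model

This is the Higgs phase of the dual pair in Ref. [1]. Its threefold is deformation equivalent to the generic elliptic fibration over $\mathbf P^1\times\mathbf P^1$ [24]. The latter has two K3 fibrations with nodal fibres. They are exchanged by $S\leftrightarrow T$, which is type I T-duality. The index is

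$$
\varphi=\sum_nc(n)q^n=-\frac{2E_4E_6}{\eta^{24}}=-\frac2q+480+\dots
$$

We quote the one-instanton prepotential from Ref. [9] (see also Ref. [8]). In our normalization, for $\mathrm{Im}\,T>\mathrm{Im}\,U$, it reads

$$
P=-\frac{q_S}2\,\frac{\varphi(T)\varphi(U)}{\big(j(T)-j(U)\big)(1-q_T/q)}\prod_{a,b\ge1}(1-q_T^aq^b)^{-ab\,c(ab)/2}. \tag{25}
$$

Eqs. (24) and (25) give the term linear in $q_S$ of every $\mathcal F_g$ in closed form. Applied to the second fibration, they give the term linear in $q_T$ to all orders in D5-instantons. Together with (4) for both fibrations, this determines all the $\mathcal F_g$ up to terms divisible by $q_S^2q_T^2$.

For a comparison with known results, we expand $P=q_S(\varphi+P_1q_T+\dots)$, where

$$
P_1=-\frac{E_4E_6\,(67E_4^3+65E_6^2+12\,\Xi)}{36\,\eta^{48}},\qquad \Xi=E_2E_4E_6,
$$

and all modular forms are evaluated at $U$.

The coefficient of $q_Sq_T^0$ in $\mathcal F$ is $\varphi\,\eta^6/\theta_1^2$. By (4), this is also the coefficient of $q_S^0q_T$. The single D5- and D1-instanton terms therefore agree at every genus, as T-duality requires.

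The coefficient of $q_Sq_T$ is

$$
\frac{\eta^6}{\theta_1^2}\big(P_1+\varphi^2\mathcal K\big).
$$

We have $\eta^6/\theta_1^2=\lambda^{-2}+E_2/12+\dots$ and $\mathcal K=\lambda^2(E_4-E_2^2)/288+\dots$. The genus one term is therefore

$$
\frac{6E_4^3E_6^2-(67E_4^3+65E_6^2)\,\Xi-18\,\Xi^2}{432\,\eta^{48}},
$$

which coincides with the expression found in Ref. [9].

### 8.2 A Non-Elliptic Fibration

The generic octic in $WP_{1,1,2,2,2}$ is fibred by quartic surfaces with at worst nodes. Its classes are labelled by $(d,k)$, with $Q^\gamma=Q_1^dQ_2^k$ and $\beta^2/2=d^2/8$.

In degrees $d\le4$, the non-zero fibre invariants of positive genus are [10]

$$
n^1_{3,0}=-1280,\qquad n^1_{4,0}=-317864,\qquad n^2_{4,0}=472,\qquad n^3_{4,0}=8 .
$$

By (4), they correspond to $c_3(1/8)=640$, $c_0(-1)=-2$, $c_0(0)=168$ and $c_0(1)=158436$. Eq. (22) then gives

$$
\ln\mathcal B=640\,x\,Q_1^3+(159420\,x-308\,x^2-6\,x^3)\,Q_1^4+\dots
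$$

Multiplying $\mathcal B$ by $P=Q_2(4+640\,Q_1+\dots)$, we obtain

$$
n^1_{3,1}=2560,\qquad n^1_{4,1}=1047280,\qquad n^2_{4,1}=-1232,\qquad n^3_{4,1}=-24 .
$$

These agree with the values obtained from the holomorphic anomaly equations, which were solved up to genus four in Ref. [10]. Eq. (5) gives $n^g_{d,1}$ for all $g$ and $d$.
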